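\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Optimal ranges for weighted minimal surfaces]{Optimal ranges for weighted minimal surfaces under spectral curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chai and Sun classified the non-compact stable weighted minimal surfaces in $3$-manifolds of non-negative spectral curvature and proved splitting along area-minimizing cylinders. Their parameter satisfies $\gamma<3$ for the scalar curvature and $\gamma<7/2$ for twice the Ricci curvature. Using $p$-harmonic functions, we extend the Ricci splitting theorem, and the classification of area-minimizing surfaces, to the optimal range $\gamma<4$ with no additional hypothesis. For the scalar curvature, we show that every open Riemann surface occurs when $3\le\gamma<4$. For each $\gamma<4$, we determine exactly which powers of the weight give a conformal metric whose completeness implies the classification.
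\end{abstract}

\maketitle

\section{Introduction}

Fischer-Colbrie and Schoen \cite{FCS} proved that a complete non-compact stable minimal surface in a $3$-manifold of non-negative scalar curvature is conformally a plane or a cylinder. If such a cylinder minimizes area, then the ambient manifold is flat by Chodosh-Eichmair-Moraru \cite{CEM}. Recently, Chai-Sun \cite{CS} carried both results over to spectral curvature bounds. This article concerns the range of the spectral parameter in their theorems.

Manifolds and surfaces are connected and oriented unless stated otherwise. Without arguments, $\Ric_g$ denotes the least eigenvalue of the Ricci tensor.

\begin{definition}
For a smooth positive function $u$ on $(M^3,g)$ and constants $\gamma>0$, $1\le k\le2$, the spectral scalar and Ricci curvatures are
\[
\cR=-\gamma u^{-1}\Delta_gu+\tfrac12R_g,\qquad \cR_k=-\gamma u^{-1}\Delta_gu+k\Ric_g .
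\]
An immersed surface $\Sigma$ is a stable weighted minimal surface if, under compactly supported variations, the weighted area $\int_\Sigma u^\gamma$ has vanishing first variation and non-negative second variation.
\end{definition}

The Ricci curvatures considered in \cite{CS} are $\cR_1$ and $\cR_2$. Compact stable surfaces are classified there for all $\gamma<4$. A complete non-compact one is shown to be conformal to $\mathbb C$ or a flat cylinder when
\begin{equation}\label{eq old}
\cR\ge0\text{ and }\gamma<3,\qquad\text{or}\qquad \cR_2\ge0\text{ and }\gamma<\tfrac72,
\end{equation}
see \cite[Theorems 1.4 and 1.6]{CS}. The splitting theorems \cite[Theorems 1.23 and 1.24]{CS} have the same ranges. Both restrictions come from the condition $a>\frac14$ in the work of B\'erard-Castillon \cite{BC} on the operator $-\Delta_\Sigma+aK$, where $K$ is the Gaussian curvature. For $a\le\frac14$, that work requires a bound on the area growth. We show that the two thresholds in \eqref{eq old} behave quite differently.

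\subsection{Stable weighted minimal surfaces}

A surface is \emph{$p$-parabolic} if, for some closed disc $D$, there are compactly supported Lipschitz functions $\psi$ with $\psi=1$ on $D$ and $\int|\nabla\psi|^p$ arbitrarily small. Our first result covers all $\gamma<4$ and assumes nothing about area growth.

\begin{theorem}\label{thm stable}
Let $0<\gamma<4$ and let $\Sigma$ be a non-compact stable weighted minimal surface in $(M^3,g)$ with $\cR\ge0$. Assume one of the following:
\begin{enumerate}[(a)]
\item $u^{2\tau}g|_\Sigma$ is complete for some $\tau$ with $(\gamma-2\tau)^2<3\gamma(4-\gamma)$;
\item $\Sigma$ is complete and $p$-parabolic for some $p>2$ with $(\gamma-3)(p-1)<1$.
\end{enumerate}
Then either $\Sigma$ is conformal to $\mathbb C$, or it is a flat cylinder along which $\nabla_gu=0$. The same holds under $\cR_2\ge0$, with the two inequalities replaced by $(\gamma-4\tau)^2<7\gamma(4-\gamma)$ and $(2\gamma-7)(p-1)<1$.
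\end{theorem}

Taking $\tau=0$ recovers \eqref{eq old}. For the scalar curvature, the interval in (a) is optimal, and outside it no restriction on the conformal type remains.

\begin{theorem}\label{thm examples}
Let $0<\gamma<4$, $(\gamma-2\tau)^2\ge3\gamma(4-\gamma)$, and let $S$ be any open Riemann surface. Then there exist $g$ and $u$ on $S\times\mathbb R$ such that $\cR>0$, the metric $u^{2\tau}g$ is complete, and $S\times\{0\}$ is totally geodesic, absolutely weighted area-minimizing and conformal to $S$.
\end{theorem}

\begin{remark}
If $3\le\gamma<4$, we can take $\tau=0$. So \cite[Theorems 1.4(b) and 1.23]{CS} fail already at $\gamma=3$. Choosing for $S$ a thrice-punctured sphere shows that $p=2$ cannot be allowed in Theorem \ref{thm stable}(b).
\end{remark}

\subsection{Area-minimizing surfaces}

We call a properly embedded surface \emph{weighted area-minimizing} if each compact piece of it has the least weighted area among the integral currents which have the same boundary and are homologous to it. This is weaker than being absolutely minimizing. Our main result is that, for these surfaces, the threshold $\frac72$ can be replaced by $4$.

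\begin{theorem}\label{thm minimizing}
Let $1<k\le2$, $0<\gamma<2k$, and let $(M^3,g)$ be complete with $\cR_k\ge0$. Then a non-compact weighted area-minimizing surface $\Sigma$ is either conformal to $\mathbb C$, or a flat cylinder along which $\nabla_gu=0$.
\end{theorem}

The proof uses the geometry of $M$ away from $\Sigma$. First, we apply the level set identity of Stern \cite{St} to regularized $P$-harmonic functions on $M$ with very large $P$. For $\gamma<2k$, this gives cutoff functions with small gradient and controlled second derivatives. Second, the minimizing property lets us restrict these estimates to $\Sigma$, which is therefore $p$-parabolic for every $p>2$. Third, we run the argument of Pogorelov \cite{Po,BC} on $\Sigma$ with a $p$-harmonic function in place of the distance function. As $p\to2$, it works for every $a>0$.

Level set methods were used for Green's functions by Munteanu-Wang \cite{MW}, for $p$-harmonic functions with $p<3$ by Agostiniani-Mantegazza-Mazzieri-Oronzio \cite{AMMO}, and together with a spectral inequality by Chodosh-Li \cite{CL}. We borrow from all three.

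\subsection{Applications to splitting}

The case $k=2$ of the next theorem extends \cite[Theorem 1.24]{CS} from $\gamma<\frac72$ to $\gamma<4$.

\begin{theorem}\label{thm splitting}
In Theorem \ref{thm minimizing}, if $\Sigma$ is not simply connected, then $(M,g)$ is flat and $u$ is constant.
\end{theorem}

For $k=1$ no topological assumption is needed, as in the work of Anderson-Rodr\'iguez \cite{AR} and Liu \cite{Liu} on non-negative Ricci curvature.

\begin{theorem}\label{thm k1}
Let $0<\gamma<2$ and let $(M^3,g)$ be complete with $\cR_1\ge0$. If $M$ contains a non-compact weighted area-minimizing surface, then $u$ is constant and $\Ric_g\ge0$. In particular, Theorems \ref{thm minimizing} and \ref{thm splitting} hold for $k=1$.
\end{theorem}

\begin{remark}
The range $\gamma<2k$ is optimal in all three theorems. On $\mathbb H^3$ with $g=y^{-2}(\mathrm dx_1^2+\mathrm dx_2^2+\mathrm dy^2)$, the function $u=y$ has $\cR_k=\gamma-2k$. The hyperbolic plane $\{x_1=0\}$ is calibrated for the weighted area by the exact form $y^{\gamma-2}\mathrm dx_2\wedge\mathrm dy$. So is the non-flat cylinder that it covers in the quotient by $x_2\mapsto x_2+1$. At the critical value, manifolds with two ends split as warped products, see Mannella-Pozzetta \cite{MP} and Sun-Wang-Zhu \cite{SWZ}.
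\end{remark}

\begin{remark}
One case is left open. When $\cR_2\ge0$ and $\frac72\le\gamma<4$, we do not know whether the classification holds for complete stable surfaces which are not area-minimizing and satisfy neither condition of Theorem \ref{thm stable}.
\end{remark}

The rest of the article has four sections.

In Section \ref{sec basics}, we rewrite the stability inequality and collect facts about regularized $p$-harmonic functions.

In Section \ref{sec stable}, we prove Theorems \ref{thm stable} and \ref{thm examples}.

In Section \ref{sec minimizing}, we construct the cutoff functions and prove Theorem \ref{thm minimizing}.

In Section \ref{sec splitting}, we prove Theorems \ref{thm splitting} and \ref{thm k1}.

\section{Basics of stability and $p$-harmonic functions}\label{sec basics}

Throughout, $w=\log u$.

\subsection{Rewrite of the stability inequality}

Let $\Sigma$ be a stable weighted minimal surface with unit normal $\nu$, second fundamental form $A$ and mean curvature $H=-\gamma w_\nu$. By \cite[Lemma 2.6]{CS}, every compactly supported $\psi$ satisfies
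\begin{equation}\label{eq stability}
\int_\Sigma Z\psi^2\le\int_\Sigma|\nabla_\Sigma\psi|^2+\gamma\psi\langle\nabla_\Sigma w,\nabla_\Sigma\psi\rangle-\gamma(1-\tfrac\gamma4)|\nabla_\Sigma w|^2\psi^2,
\end{equation}
where $Z=-\gamma u^{-1}\Delta_gu+|A|^2+\Ric_g(\nu,\nu)+\gamma Hw_\nu+\gamma w_\nu^2$. We use the Gauss equation in the form
\begin{equation}\label{eq gauss}
|A|^2+\Ric_g(\nu,\nu)=H^2+R_g-\Ric_g(\nu,\nu)-2K,
\end{equation}
and note that $R_g-\Ric_g(\nu,\nu)\ge2\Ric_g$.

\begin{lemma}\label{lm rewrite}
Let $\mathcal S=\cR_k$ with $\gamma<2k$, or let $\mathcal S=\cR$ with $k=\frac32$ and $\gamma<4$. Denote by $K_\tau$ and $\mathrm d\mu_\tau$ the curvature and area element of $u^{2\tau}g|_\Sigma$. For each
\[
b>1+\frac{(\gamma-4(k-1)\tau)^2}{\gamma(4-\gamma)}
\]
there is $c>0$ such that all compactly supported $\psi$ satisfy
\[
\int_\Sigma(\mathcal S+c|\nabla_gw|^2)\psi^2\le b\int_\Sigma|\nabla_\Sigma\psi|^2+2(k-1)\int_\Sigma K_\tau\psi^2\,\mathrm d\mu_\tau .
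\]
\end{lemma}

\begin{proof}
Average the two sides of \eqref{eq gauss} with weights $2-k$ and $k-1$. The resulting ambient curvature term is at least $k\Ric_g$, and it equals $\frac12R_g$ if $k=\frac32$. Since $|A|^2\ge\frac12H^2$, we get
\[
Z\ge\mathcal S+\gamma\left(1-\tfrac{2-k}2\gamma\right)w_\nu^2-2(k-1)K .
\]
The coefficient of $w_\nu^2$ is positive in both cases. Next,
\[
\int_\Sigma K\psi^2=\int_\Sigma K_\tau\psi^2\,\mathrm d\mu_\tau-2\tau\int_\Sigma\psi\langle\nabla_\Sigma w,\nabla_\Sigma\psi\rangle .
\]
Substitute both relations in \eqref{eq stability}. The cross term now has coefficient $\gamma-4(k-1)\tau$, and Young's inequality finishes the proof.
\end{proof}

\subsection{Regularized $p$-harmonic functions}\label{sub potential}

Let $D$ be a small geodesic ball in a non-compact manifold $N$, and let $\Omega\Supset D$ be a smooth, connected, precompact domain. Put $U=\Omega\setminus\bar D$. For $p>2$ and $\delta>0$, let $v$ minimize
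\[
\cE(v)=\int_U(\delta+|\nabla v|^2)^{p/2},\qquad v|_{\partial D}=0,\quad v|_{\partial\Omega}=1 .
\]
By \cite{Lie} and Schauder theory, $v\in C^\infty(\bar U)$. We extend $v$ by $0$ on $D$ and by $1$ outside $\Omega$, and write
\[
\rho=|\nabla v|,\qquad \Phi(s)=s(\delta+s^2)^{(p-2)/2},\qquad \theta(s)=\frac{s\Phi'(s)}{\Phi(s)}=1+\frac{(p-2)s^2}{\delta+s^2}.
\]
Where $\rho>0$, let $\nu=\nabla v/\rho$ and let $H=\dv\nu$ be the mean curvature of the level sets. The equation of $v$ is $\dv(\Phi(\rho)\nu)=0$, that is,
\begin{equation}\label{eq H}
\rho H=-\theta(\rho)\rho_\nu .
\end{equation}
Integrals involving $\nu$, $H$ or $\rho^{-1}$ are taken over $\{\rho>0\}$.

By the maximum principle, $0<v<1$ in $U$ and $\rho>0$ on $\partial U$. For the same reason, for $t\in(0,1)$ the set $\{v<t\}$ is connected, and so is $\{v>t\}$ if $N\setminus\Omega$ is. Testing the equation with $1-v$ gives
\begin{equation}\label{eq flux}
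\int_{\partial D}\rho^{p-1}\le\int_{\partial D}\Phi(\rho)=\int_U\rho\,\Phi(\rho)\le\cE(v).
\end{equation}

Let $\Psi\in C^1(0,\infty)$ be bounded near $0$ or monotone, with $\Phi\Psi$ and $\Phi\Psi'$ bounded near $0$. If $\zeta$ is smooth and $\zeta'(1)=0$, then
\begin{equation}\label{eq parts}
\int_U\zeta'(v)\,\Phi\Psi'\rho_\nu=-\int_U\zeta''(v)\,\rho\,\Phi\Psi-\zeta'(0)\int_{\partial D}\Phi\Psi ,
\end{equation}
where $\Phi$, $\Psi$ and $\Psi'$ are evaluated at $\rho$. To see this, apply the divergence theorem to the Lipschitz field $\zeta'(v)\Psi(\max\{\rho,s\})\Phi(\rho)\nu$ and let $s\to0$.

\section{Classification of stable weighted minimal surfaces}\label{sec stable}

\subsection{A criterion by $p$-parabolicity}

We use the following standard fact. Suppose that a surface carries compactly supported functions $\psi_j\to1$ in $L^2_{\mathrm{loc}}$, equal to $1$ on a fixed disc, with bounded Dirichlet energy. Then the surface is parabolic. Indeed, $\nabla\psi_j\to0$ weakly in $L^2$, so suitable convex combinations have energy tending to zero.

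\begin{proposition}\label{prop criterion}
Let $\Sigma$ be a complete non-compact surface, $a>0$, and let $q\ge0$ be continuous. Assume that
\[
Q(\psi):=\int_\Sigma|\nabla\psi|^2+(aK-q)\psi^2\ge0
\]
for all compactly supported $\psi$, and that $\Sigma$ is $p$-parabolic for some $p>2$ with $4a(p-1)>p-2$. Then either $\Sigma$ is conformal to $\mathbb C$, or it is a flat cylinder and $q\equiv0$.
\end{proposition}

\begin{proof}
Use Subsection \ref{sub potential} with $N=\Sigma$. By $p$-parabolicity, there are an exhaustion $\Omega_j$ and $\delta_j\to0$ such that $\cE(v_j)\to0$. By Morrey's inequality, $v_j\to0$ locally uniformly. We omit the index $j$ where convenient.

Let $\zeta(t)=(1-t)^{2m}$ and $\xi_j=(1-v_j)^m$, where the integer $m$ is so large that
\[
c:=a\,\tfrac{p-1}{p-2}\left(4-\tfrac2m\right)-1>0 .
\]
For a regular value $t$, let $\chi_j(t)\le1$ be the Euler characteristic of the connected surface $\{v_j\le t\}$. The Gauss-Bonnet theorem and the coarea formula give
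\[
\int_\Sigma K\xi_j^2=\int_0^1|\zeta'(t)|\int_{\{v<t\}}K\,\mathrm dt=2\pi\int_0^1|\zeta'|\chi_j\,\mathrm dt+\int_U\zeta'(v)\rho H .
\]
Put $\Psi(s)=s/\Phi(s)+\int_s^\infty\mathrm dt/\Phi(t)$, so that $\Phi\Psi'=-\theta$. We have
\[
\tfrac{p-1}{p-2}\,s\le\Phi(s)\Psi(s)\le C_p(s+\sqrt\delta).
\]
The lower bound follows from $\Phi(t)/\Phi(s)\le(t/s)^{p-1}$ for $t\ge s$, and the upper bound by scaling to $\delta=1$. By \eqref{eq flux}, $\int_{\partial D}\Phi\Psi\to0$. Hence \eqref{eq H} and \eqref{eq parts} yield
\[
\int_U\zeta'(v)\rho H\le-\tfrac{p-1}{p-2}\int_U\zeta''(v)\rho^2+o(1).
\]
Since $\zeta''(v)\rho^2=(4-\frac2m)|\nabla\xi_j|^2$, we arrive at
\begin{equation}\label{eq pogorelov}
Q(\xi_j)+c\int_\Sigma|\nabla\xi_j|^2+\int_\Sigma q\xi_j^2\le2\pi a\int_0^1|\zeta'|\chi_j\,\mathrm dt+o(1).
\end{equation}
The right-hand side is at most $2\pi a+o(1)$. So $\Sigma$ is parabolic, and it is conformal to $\mathbb C$ if it is simply connected.

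Otherwise, fix a non-contractible loop. Then $\chi_j(t)\le0$ once $t$ exceeds the maximum of $v_j$ on this loop, and this maximum tends to zero. So all three terms on the left of \eqref{eq pogorelov} tend to zero, and $q\equiv0$. For $\phi\in C_c^\infty(\Sigma)$, the Cauchy-Schwarz inequality for the non-negative form $Q$ now gives
\[
a\int_\Sigma K\phi=\lim_{j\to\infty}Q(\xi_j,\phi)=0 .
\]
Thus $\Sigma$ is flat, and therefore a cylinder.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm stable}]
We use Lemma \ref{lm rewrite} with $k=\frac32$ for $\cR$ and $k=2$ for $\cR_2$, and put
\[
a=2(k-1)/b,\qquad q=b^{-1}u^{-2\tau}(\mathcal S+c|\nabla_gw|^2).
\]
The Dirichlet energy is conformally invariant, so $-\Delta+aK_\tau-q\ge0$ in the metric $u^{2\tau}g|_\Sigma$.

In case (a), the condition on $\tau$ says that we can choose $b<8(k-1)$, that is, $a>\frac14$. By \cite[Theorems 1.2 and 1.3]{BC}, a complete non-compact surface with $-\Delta+aK-q\ge0$, $a>\frac14$ and $q\ge0$ is conformal to $\mathbb C$, or is a flat cylinder with $q\equiv0$. In the latter case $\nabla_gu=0$ along $\Sigma$, so $g|_\Sigma$ is flat as well.

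In case (b), take $\tau=0$. Then any $a<\frac12(k-1)(4-\gamma)$ is allowed. The condition on $p$ says that $4a(p-1)>p-2$ for some such $a$, and Proposition \ref{prop criterion} applies.
\end{proof}

\subsection{Optimality for the scalar curvature}

\begin{lemma}\label{lm complete}
Let $h_0$ be a conformal metric on an open Riemann surface $S$. There are smooth functions $F$ and $z$ such that $e^{2(z-F)}h_0$ is complete and, with respect to $h_0$,
\[
K_0+\Delta F>\tfrac14|\nabla z|^2 .
\]
\end{lemma}

\begin{proof}
Since $S$ is Stein, it has a smooth strictly subharmonic exhaustion function $\sigma\ge0$. After composing with a convex increasing function, we have $K_0+\Delta\sigma>0$. Given $\omega_j\in C_c^\infty((0,1))$ with $0\le\omega_j\le1$, let $z_j$ and $F_j$ vanish on $(-\infty,0]$ and solve
\[
z_j'(s)=\frac{2\omega_j(s)}{1-s},\qquad F_j''=\tfrac14(z_j')^2 .
\]
Define the locally finite sums $z=\sum_{j\ge0}z_j(\sigma-j)$ and $F=\sigma+\sum_{j\ge0}F_j(\sigma-j)$. As $F_j'\ge0$, we have $\Delta F\ge\Delta\sigma+\frac14|\nabla z|^2$.

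We choose $\omega_j$ inductively. When $\omega_j$ increases to $1$, the function $e^{z_j-F_j}$ converges on $(0,1)$ to $e^s/(1-s)$. By Fatou's lemma, $\int_0^1e^{z_j-F_j}$ can be made arbitrarily large. On the compact set $\{j\le\sigma\le j+1\}$, the earlier summands are already fixed and the later ones vanish. So we can arrange that every curve crossing this set has length at least $1$ in $e^{2(z-F)}h_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm examples}]
Put $\alpha=-\frac13(\gamma+\tau)$, $\kappa=\tau-\alpha-\gamma$ and $d=\alpha^2+\gamma\alpha+\gamma$. Then $d>0$ because $\gamma<4$, and
\[
\kappa^2-4d=\tfrac13(\gamma-2\tau)^2-\gamma(4-\gamma)\ge0 .
\]
With $F$ and $z$ from Lemma \ref{lm complete}, define
\[
u=e^{z/\kappa},\qquad h=e^{-2F}u^{-2(\alpha+\gamma)}h_0,\qquad g=h+u^{2\alpha}\mathrm dt^2 .
\]
The warped product formulas give $\cR=K_h-(\alpha+\gamma)\Delta_hw-d|\nabla w|_h^2$. In terms of the area elements of $h$ and $h_0$, this reads
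\[
\cR\,\mathrm d\mu_h=\left(K_0+\Delta_{h_0}F-d\kappa^{-2}|\nabla z|_{h_0}^2\right)\mathrm d\mu_{h_0}>0 .
\]
The metric $u^{2\tau}h=e^{2(z-F)}h_0$ is complete, hence so is the warped product $u^{2\tau}g$. The slice $S\times\{0\}$ is totally geodesic. It is calibrated for the weighted area by the pull-back of $u^\gamma\mathrm d\mu_h$, which is exact since $S$ is open.
\end{proof}

\section{Area-minimizing surfaces with spectral Ricci curvature bounds}\label{sec minimizing}

\subsection{Cutoff functions on the ambient manifold}

\begin{proposition}\label{prop cutoff}
Let $(M^3,g)$ be complete and simply connected with one end. Assume that $\cR_k\ge0$ with $0<\gamma<2k$, and let $D$ be a small geodesic ball. Then there are $\psi_j\in C_c^\infty(M)$, with $\psi_j=1$ on $D$ and $\psi_j\to1$ locally uniformly, such that
\[
I_p(\psi_j):=\int_M\big|\nabla|\nabla\psi_j|^p\big|+|\nabla\psi_j|^p|\nabla w|
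\]
is bounded for $p=2$ and tends to zero for every $p>2$.
\end{proposition}

\begin{proof}
With $\beta=2\gamma/k<4$, the curvature assumption is
\begin{equation}\label{eq spectral}
2\Ric_g\ge\beta(\Delta w+|\nabla w|^2).
\end{equation}
Fix $\lambda\in(\frac\beta4,1)$ and an integer $m\ge3$ with $(1-\lambda)m>1$. Let $\zeta(t)=(1-t)^m$.

\smallskip
\textbf{Step 1: choice of the potential.} Let $\varepsilon=1/j$. Since $M$ has one end, we can choose $\Omega$ with connected complement which contains the $j$-neighborhood of $D$. Let $v$ be the function of Subsection \ref{sub potential} with $\delta=\varepsilon^2$ and exponent $P$. Comparison with $\min\{1,\varepsilon\operatorname{dist}(\cdot,D)\}$ shows that $\cE(v)\le|\Omega|(2\varepsilon^2)^{P/2}$. We take $P\ge j+4$ so large that $\cE(v)\le(2\varepsilon)^P$. This and \eqref{eq flux} imply
\begin{equation}\label{eq small}
\int_{\{\rho>2\varepsilon\}}\rho^s\le(2\varepsilon)^s\quad(0\le s\le P),\qquad \int_{\partial D}\rho^2=o(1),
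\end{equation}
where $o(1)$ refers to $j\to\infty$. In particular $\nabla v\to0$ in $L^4_{\mathrm{loc}}$, so $v\to0$ locally uniformly.

Both $\{v<t\}$ and $\{v>t\}$ are connected. If a regular level set had two components, some loop would cross one of them exactly once, which is impossible in a simply connected manifold. So the regular level sets are connected, and
\begin{equation}\label{eq GB}
\int_{\{v=t\}}K\le4\pi .
\end{equation}

\smallskip
\textbf{Step 2: the level set inequality.} Let $\nabla^\top$ be the gradient along the level sets, and consider the bounded vector field
\[
Y=(\Delta v)\nu-\nabla\rho=\rho H\nu-\nabla^\top\rho
\]
on $\{\rho>0\}$. The Bochner formula reads
\[
\Delta\rho=\rho(|A|^2+\Ric_g(\nu,\nu))+\rho^{-1}|\nabla^\top\rho|^2+\partial_\nu\Delta v .
\]
Since $\Delta v=\rho H+\rho_\nu$, it gives
\begin{equation}\label{eq divY}
\dv Y=\rho\left(H^2-|A|^2-\Ric_g(\nu,\nu)\right)+H\rho_\nu-\rho^{-1}|\nabla^\top\rho|^2 .
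\end{equation}

To deal with critical points, let $\eta_i(\rho)$ be smooth non-decreasing cutoffs which vanish near $\rho=0$ and increase to $1$ on $\{\rho>0\}$. By \eqref{eq H}, $\langle Y,\nabla\rho\rangle\le0$. The divergence theorem for $\eta_i(\rho)\zeta(v)Y$ therefore shows that, for large $i$,
\begin{equation}\label{eq cut}
-\int_{\partial D}\rho H\le\int_U\eta_i\left(\zeta\dv Y+\zeta'\rho^2H\right).
\end{equation}
For fixed $j$, the function $\rho H^2+H\rho_\nu=\theta(\theta-1)\rho^{-1}\rho_\nu^2$ is bounded, because $\theta-1=O(\rho^2)$. So \eqref{eq divY}, \eqref{eq cut} and monotone convergence show that $\zeta\rho|A|^2$ and $\zeta\rho^{-1}|\nabla^\top\rho|^2$ are integrable. By \eqref{eq H} and \eqref{eq gauss}, so are $\zeta\rho^{-1}\rho_\nu^2$ and $\zeta\rho K$.

Now let $i\to\infty$. By \eqref{eq gauss}, \eqref{eq H} and $\theta\ge1$,
\[
\dv Y\le2\rho K-2\rho\Ric_g-\rho^{-1}|\nabla\rho|^2 .
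\]
The coarea formula and \eqref{eq GB} give $2\int_U\zeta\rho K\le8\pi$. On $\partial D$, the function $H$ is the mean curvature of a fixed sphere, so the boundary term is $o(1)$. Hence
\begin{equation}\label{eq stern}
\int_U\zeta\rho^{-1}|\nabla\rho|^2+2\zeta\rho\Ric_g+\zeta'\theta\rho\rho_\nu\le8\pi+o(1).
\end{equation}

\smallskip
\textbf{Step 3: use of the spectral bound.} Multiply \eqref{eq spectral} by the Lipschitz function $\zeta\rho$ and integrate by parts. By Young's inequality, with $c=\beta-\frac{\beta^2}{4\lambda}>0$,
\[
\int_U2\zeta\rho\Ric_g\ge c\int_U\zeta\rho|\nabla w|^2-\lambda\int_U\frac{|\nabla(\zeta\rho)|^2}{\zeta\rho}-o(1).
\]
Expanding the last integrand, we obtain from \eqref{eq stern} that
\begin{multline}\label{eq combined}
\int_U(1-\lambda)\zeta\rho^{-1}|\nabla\rho|^2+c\,\zeta\rho|\nabla w|^2-\lambda\frac{(\zeta')^2}{\zeta}\rho^3\\
+\int_U\zeta'(\theta-2\lambda)\rho\rho_\nu\le8\pi+o(1).
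\end{multline}
We evaluate the second integral with
\[
\Psi(s)=\frac{s^2}{\Phi(s)}+2(1-\lambda)\int_s^\infty\frac{t\,\mathrm dt}{\Phi(t)},\qquad \Phi\Psi'=-(\theta-2\lambda)s .
\]
Since $P\ge4$,
\[
\Phi(s)\int_s^\infty\frac{t\,\mathrm dt}{\Phi(t)}\le s\int_s^\infty\frac{\delta+s^2}{\delta+t^2}\,\mathrm dt\le\delta+s^2 .
\]
So $s^2\le\Phi\Psi\le3s^2+2\delta$, independently of $P$. By \eqref{eq parts} and \eqref{eq small}, the second integral in \eqref{eq combined} is at least $\int_U\zeta''\rho^3-o(1)$. Finally,
\[
\zeta''-\lambda(\zeta')^2/\zeta=m\big((1-\lambda)m-1\big)(1-t)^{m-2},
\]
which is positive on $[0,1)$. We conclude that, with $C$ independent of $j$,
\begin{equation}\label{eq energy}
\int_{\{v\le1/2\}}\rho^3+\rho^{-1}|\nabla\rho|^2+\rho|\nabla w|^2\le C .
\end{equation}

\smallskip
\textbf{Step 4: the cutoffs.} Let $\psi_j=\omega(v)$, where $\omega$ is a fixed smooth function equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,1]$. For fixed $s\ge3$ and large $j$, \eqref{eq small} and \eqref{eq energy} give $\int_{\{v\le1/2\}}\rho^s\le C_s\varepsilon^{s-3}$. By the Cauchy-Schwarz inequality and \eqref{eq energy}, for $p\ge2$,
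\begin{align*}
I_p(\psi_j)&\le C_p\int_{\{v\le1/2\}}\rho^{p+1}+\rho^{p-1}|\nabla\rho|+\rho^p|\nabla w|\\
&\le C_p\int_{\{v\le1/2\}}\rho^{p+1}+C_p\Big(\int_{\{v\le1/2\}}\rho^{2p-1}\Big)^{1/2}\le C_p\,\varepsilon^{p-2}.\qedhere
\end{align*}
\end{proof}

\subsection{Restriction to a minimizing surface}

\begin{lemma}\label{lm lift}
A properly embedded oriented surface $\Sigma$, possibly disconnected, is weighted area-minimizing if and only if
\begin{equation}\label{eq jump}
\Big|\int_\Sigma u^\gamma[f]\Big|\le\int_{M\setminus\Sigma}u^\gamma|\nabla f|
\end{equation}
for every compactly supported $BV$ function $f$, where $[f]$ is the jump of $f$ across $\Sigma$. In this case, each component of the preimage of $\Sigma$ in any covering of $M$ is weighted area-minimizing.
\end{lemma}

\begin{proof}
The competitors are obtained by adding to $\Sigma$ the boundary of an integer-valued function $f$. With the appropriate sign for $[f]$, this changes the weighted area by
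\[
\int_\Sigma u^\gamma\big(|1-[f]|-1\big)+\int_{M\setminus\Sigma}u^\gamma|\nabla f| .
\]
We have $|1-[f]|-1\ge-[f]$, so \eqref{eq jump} implies that $\Sigma$ is minimizing. Equality holds when $\pm f$ is a characteristic function, so a minimizing surface satisfies \eqref{eq jump} for such $f$. The coarea formula extends it to all $f$.

Given $f$ on a covering, apply \eqref{eq jump} to the sum of $f$ over the fibers. This proves \eqref{eq jump} for the full preimage of $\Sigma$. Moving the jumps across all components but one to the right-hand side proves it for that component.
\end{proof}

The next lemma allows a perturbation of the weight, which we need in Section \ref{sec splitting}.

\begin{lemma}\label{lm parabolic}
Let $(M^3,g)$ be complete with $\cR_k\ge0$, where $1\le k\le2$ and $0<\gamma<2k$. Assume that $M$ contains a non-compact weighted area-minimizing surface. Then:
\begin{enumerate}[(a)]
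\item the universal cover $\tilde M$ has one end and is contractible;
\item if $\hat u$ is smooth with $\frac12u\le\hat u\le u$, then every non-compact surface $\Sigma$ which is area-minimizing for the weight $\hat u^\gamma$ is $p$-parabolic for all $p\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ be as in (b), and let $\tilde\Sigma$ be a component of its preimage in $\tilde M$. It is non-compact and bounds an open set $E$. For $0\le\phi\in C_c^1(\tilde M)$, apply Lemma \ref{lm lift} for the weight $\hat u^\gamma$ with $f=\phi u^{-\gamma}\mathbf 1_E$. We get
\begin{equation}\label{eq trace}
\int_{\tilde\Sigma}\phi\le2^\gamma\int_{\tilde M}|\nabla\phi|+\gamma\phi|\nabla w| .
\end{equation}

(a) Clearly $\tilde M$ is non-compact. We use the spectral splitting theorem of \cite[Theorem 1.1]{APX} and \cite{CMMR}: a complete $n$-manifold with at least two ends and $-\gamma'\Delta+\Ric_g\ge0$, where $\gamma'<\frac4{n-1}$, is isometric to $N\times\mathbb R$ with $N$ closed and $\Ric_N\ge0$. Here $\gamma'=\gamma/k<2$.

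Suppose that $\tilde M=N\times\mathbb R$. Then the least Ricci curvature is zero, so $u$ is a positive superharmonic function on $N\times\mathbb R$, hence a constant. Taking cutoffs in the $\mathbb R$ factor in \eqref{eq trace}, we see that $\tilde\Sigma$ has finite area. Applied to the given surface, with $\hat u=u$, this contradicts the monotonicity formula. So $\tilde M$ has one end. Then $H_2(\tilde M)\cong H^1_c(\tilde M)=0$, and $\tilde M$ is contractible.

(b) Apply Proposition \ref{prop cutoff} to $\tilde M$ with $D$ centered on $\tilde\Sigma$, and put $\phi=|\nabla\psi_j|^p$ in \eqref{eq trace}. Then $\int_{\tilde\Sigma}|\nabla\psi_j|^p$ tends to zero for $p>2$ and is bounded for $p=2$. So $\tilde\Sigma$ is $p$-parabolic for all $p\ge2$. Taking the maximum of a test function over the fibers of $\tilde\Sigma\to\Sigma$ does not increase its $p$-energy, so the same holds for $\Sigma$.
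\end{proof}

\begin{proof}[Proof of Theorem \ref{thm minimizing}]
The surface $\Sigma$ is complete and stable. By Lemma \ref{lm rewrite} with $\tau=0$, the form $Q$ of Proposition \ref{prop criterion} is non-negative for
\[
a=2(k-1)/b>0,\qquad q=b^{-1}(\cR_k+c|\nabla_gw|^2).
\]
Choose $p>2$ so close to $2$ that $4a(p-1)>p-2$. Lemma \ref{lm parabolic} and Proposition \ref{prop criterion} give the result.
\end{proof}

\section{Spectral splitting}\label{sec splitting}

We follow the perturbation strategy of Liu \cite{Liu} and Chodosh-Eichmair-Moraru \cite{CEM}. As in \cite{APX,CS}, we perturb $u$ instead of $g$. We use the standard theory of perimeter minimizers in dimension $3$: their boundaries are smooth, satisfy uniform local area bounds, and subconverge locally smoothly with multiplicity one when the weights converge smoothly.

\subsection{A lamination by minimizers}\label{sub lamination}

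In this subsection, $M$ is complete, $\cR_k\ge0$ with $0<\gamma<2k$, and $H_2(M)=0$. We assume that the non-compact weighted area-minimizing surface $\Sigma$ bounds an open set $E$. If the symmetric difference $F\triangle E$ is bounded, let
\[
\cD(F)=\int_{\partial^*F}u^\gamma-\int_{\partial E}u^\gamma\ge0 ,
\]
where both integrals are taken in a sufficiently large ball.

Let $\cF$ be the family of $L^1_{\mathrm{loc}}$ limits of sequences $F_j$ with $\cD(F_j)\to0$. It contains $E$, it is compact in $L^1_{\mathrm{loc}}$, and its members minimize the weighted perimeter. We call a component of the boundary of a member of $\cF$ a \emph{leaf}. The union $\cL$ of all leaves is closed. Each leaf is weighted area-minimizing by Lemma \ref{lm lift}, and hence non-compact because $H_2(M)=0$.

The inequality $\cD(F\cup F')+\cD(F\cap F')\le\cD(F)+\cD(F')$ shows that $\cF$ is closed under finite unions and intersections. By the smoothness of their boundaries and the strong maximum principle, two leaves are either equal or disjoint.

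\begin{lemma}\label{lm perturb}
Let $O$ be a small open geodesic ball which meets both $\cL$ and $M\setminus\cL$. Along a sequence $t\to0$, there are smooth functions $u_t\to u$ with $\frac12u\le u_t\le u$, and minimizers $E_t$ of the $u_t^\gamma$-weighted perimeter, such that:
\begin{enumerate}[(a)]
\item $E_t$ converges to a member of $\cF$;
\item some component $\Sigma_t$ of $\partial E_t$ meets $O$, and $-\gamma u_t^{-1}\Delta_gu_t+k\Ric_g$ is non-negative on $\Sigma_t$ and positive on $\Sigma_t\cap O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a ball $B$ with $\bar B\subset O\setminus\cL$. Choose a smooth function $f$ on $\bar O$ which is positive in $O$, vanishes on $\partial O$, and has no critical point in $\bar O\setminus B$. Let $\phi=e^{-\Lambda/f}$, extended by zero. In $O$,
\[
\dv(u^2\nabla\phi)=\phi\left[(\Lambda^2f^{-4}-2\Lambda f^{-3})u^2|\nabla f|^2+\Lambda f^{-2}\dv(u^2\nabla f)\right],
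\]
which is positive on $O\setminus B$ for large $\Lambda$. For $0<t\le\frac12$, put $u_t=(1-t\phi)u$. Then
\[
u_t^{-1}\Delta_gu_t=u^{-1}\Delta_gu-\frac{t\dv(u^2\nabla\phi)}{(1-t\phi)u^2}.
\]
So the spectral curvature of $u_t$ is non-negative outside $B$ and positive on $O\setminus B$.

Let $G_t(F)=\int_{\partial^*F}(u^\gamma-u_t^\gamma)$. Let $E_{t,r}$ minimize $\cD-G_t$ among the sets which agree with $E$ outside the ball of radius $r$ about a fixed point. Some $F\in\cF$ has $\partial F\cap O\ne\emptyset$, so $G_t(F)>0$. Take $F_j\to F$ with $\cD(F_j)\to0$. By the lower semicontinuity of $G_t$, we have $(\cD-G_t)(F_j)<0$ for large $j$. Hence there is $c_t>0$ such that, for all large $r$,
\begin{equation}\label{eq gain}
c_t+\cD(E_{t,r})\le G_t(E_{t,r})\le Ct .
\end{equation}
The last inequality is the local area bound.

Let $E_t$ be a subsequential limit as $r\to\infty$. It minimizes the $u_t^\gamma$-weighted perimeter and has $G_t(E_t)\ge c_t$, so $\partial E_t$ meets $O$. By \eqref{eq gain} and a diagonal argument, every subsequential limit of $E_t$ as $t\to0$ belongs to $\cF$. Since $\bar B\cap\cL=\emptyset$, the surface $\partial E_t$ misses $\bar B$ for small $t$. This proves (a) and (b).
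\end{proof}

\begin{lemma}\label{lm planes}
Let $k>1$ and let $u_j\to u$ locally smoothly, with $\frac12u\le u_j\le u$. Let $F_j\to F\in\cF$, where $F_j$ minimizes the $u_j^\gamma$-weighted perimeter. Suppose that $x_j\to x$ and that $x_j$ lies on a component $\Pi_j$ of $\partial F_j$ which is diffeomorphic to a plane. Then the leaf through $x$ is a plane.
\end{lemma}

\begin{proof}
Otherwise, by Theorem \ref{thm minimizing}, the leaf is a flat cylinder $\mathbb S^1\times\mathbb R$ on which $u$ is constant. For any $L$ and all large $j$, the plane $\Pi_j$ contains a small graph over $\mathbb S^1\times[-L,L]$. The central circle of this graph bounds a disc $D_j\subset\Pi_j$, which contains one half of the graph. So the weighted area of $D_j$ tends to infinity.

On the other hand, $\partial D_j$ bounds a chain of bounded weighted area, made of a fixed disc $D_{j_0}$ and a small annulus. This chain is homologous to $D_j$ since $H_2(M)=0$, which contradicts the minimizing property.
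\end{proof}

\subsection{Proofs of the splitting results}

\begin{proof}[Proof of Theorem \ref{thm splitting}]
By Theorem \ref{thm minimizing}, $\Sigma$ is a flat cylinder. By Lemma \ref{lm parabolic}, $M$ is aspherical, so the image of $\pi_1(\Sigma)$ in $\pi_1(M)$ is trivial or infinite cyclic. We replace $M$ by the corresponding covering, to which $\Sigma$ lifts as a minimizing cylinder by Lemma \ref{lm lift}. Now $H_2(M)=0$. Every loop is homotopic into $\Sigma$, and hence has zero intersection number with it. So $\Sigma$ separates, and Subsection \ref{sub lamination} applies.

Let $\cL_0$ be the union of the leaves which are planes. It is closed by Lemma \ref{lm planes}. We claim that it contains the topological boundary of $\cL$. Let $x\in\partial\cL$, and apply Lemma \ref{lm perturb} to a small ball $O$ centered at $x$. Each $\Sigma_t$ is non-compact, and it is $p$-parabolic for all $p\ge2$ by Lemma \ref{lm parabolic}. Apply Lemma \ref{lm rewrite} to $u_t$. The resulting potential $q$ is non-negative and not identically zero, so $\Sigma_t$ is a plane by Proposition \ref{prop criterion}. By Lemma \ref{lm planes}, $\cL_0$ meets $\bar O$. Shrinking $O$ proves the claim.

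Thus $\cL_1=\cL\setminus\cL_0$ is an open set containing $\Sigma$. It is a union of flat cylinders along which $\nabla_gu=0$. So $u$ is locally constant on $\cL_1$, and $\Ric_g\ge0$ there. Each of these cylinders is parabolic and stable for the usual area, so $A=0$ and $\Ric_g(\nu,\nu)=0$ on it. Then \eqref{eq gauss} gives $R_g=0$. Hence the Ricci tensor vanishes on $\cL_1$, and $g$ is flat there.

The circumference of the leaves is locally constant on $\cL_1$. Indeed, near a closed geodesic of a leaf of circumference $\ell$, the manifold is modeled on the quotient of $\mathbb R^3$ by a translation of length $\ell$. A nearby leaf contains a totally geodesic annulus which is a graph over a neighborhood of this geodesic. The annulus lifts into an affine plane invariant under the translation, so the nearby leaf also has circumference $\ell$.

Let $\cL_1'$ be the component of $\cL_1$ which contains $\Sigma$. Its leaves all have the same circumference. Any limit of them is a flat leaf with a closed geodesic, so it is not a plane. Therefore $\cL_1'$ is closed as well as open, and $\cL_1'=M$.
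\end{proof}

\begin{proof}[Proof of Theorem \ref{thm k1}]
By Lemmas \ref{lm lift} and \ref{lm parabolic}, we may pass to the universal cover, where Subsection \ref{sub lamination} applies. For $k=1$, Lemma \ref{lm rewrite} has no Gaussian curvature term. So if a stable weighted minimal surface is parabolic and the spectral curvature is non-negative along it, then both this curvature and the gradient of the weight vanish along it.

If $\cL\ne M$, Lemma \ref{lm perturb} gives a surface $\Sigma_t$ on which the spectral curvature of $u_t$ is non-negative and somewhere positive. It is parabolic by Lemma \ref{lm parabolic}, a contradiction. So $\cL=M$. Every leaf is parabolic, hence $\nabla_gu=0$ everywhere and $\Ric_g=\cR_1\ge0$. Then also $\cR_2\ge0$, and Theorems \ref{thm minimizing} and \ref{thm splitting} apply with $k=2$.
\end{proof}

\end{document}
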